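\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathrm E}
\newcommand{\Prob}{\mathrm P}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\dH}{d_{\mathrm H}}
\newcommand{\dKL}{d_{\mathrm{KL}}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cX}{\mathcal X}

\title{Two-sided Pinsker inequalities via a two-sample score}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
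Local Pinsker inequalities bound the total variation distance by the square
root of a discrete Fisher information, and they cannot be reversed. We
consider a score obtained by reshuffling two independent samples given their
sum. We prove that the mean of its positive part equals, up to constant
factors, the total variation distance to the exponential family generated by
the target. The constants do not depend on the dimension, and there is no
moment, smoothness or dependence condition on the approximated law. In
particular, the distance from an arbitrary point process to the nearest
Poisson process is, up to absolute constants, the dependence between its two
halves under a fair colouring of the points. We determine exactly which
log-concave targets on the integers satisfy such an inequality, and we also
treat product measures and Maxwellians. The main step is a general principle:
Hellinger stability of a two-sample characterization implies linear stability
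in total variation.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $p$ and $q$ be probability mass functions on the integers with $q\ll p$.
Write $f=q/p$ and let $Y\sim q$. Pinsker's inequality
\[
 2\,\dTV(q,p)^2\le \dKL(q\|p)=\E[\log f(Y)]
\]
controls the total variation distance $\dTV(q,p)=\frac12\sum_x|q(x)-p(x)|$ by
the relative entropy. A \emph{local} Pinsker inequality uses instead a moment
of a \emph{score}, that is, of a quantity built from ratios of values of $f$
and therefore free of normalizing constants. For the Poisson target, scores
were introduced in \cite{JM87,KHJ05} and extended in \cite{BJKM10}. Ley and
Swan \cite{LS13} asked for a score that works for every target. Using Stein's
density approach, they proved bounds of the form
\begin{equation}\label{eq:LS}
 \dTV(q,p)\le\kappa\sqrt{\mathcal K_{\rm gen}},\qquad
 \mathcal K_{\rm gen}=\E\Big[\Big(\frac{f(Y+1)}{f(Y)}-1\Big)^2\Big],
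\end{equation}
where $\kappa$ is of order $\sqrt\lambda$ for $p=Po(\lambda)$ and large
$\lambda$. This theory has been developed mostly in one dimension and for sums
of independent variables; see the survey \cite{Jo15}.

Inequality \eqref{eq:LS} can miss the true distance for two reasons. First,
the score looks only at unit steps. If $p=Po(\lambda)$ and $f(x)$ is
proportional to $1+\varepsilon(-1)^x$, the distance is of order $\varepsilon$
and the bound is of order $\varepsilon\sqrt\lambda$. Second, quadratic
functionals lose a square root. If $q$ is obtained by moving mass
$\varepsilon$ to a set where $p$ is negligible, then the distance, the squared
Hellinger distance and the relative entropy are all at least of order
$\varepsilon$. A bound passing through either of the last two gives
$\sqrt\varepsilon$ at best. This leads to a stronger form of the question in
\cite{LS13}: is there a score that \emph{determines} the total variation error
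up to constants, whatever the dimension and the dependence structure?

We give such a score. It measures the error of the best approximation in the
family of the target, so no parameter has to be chosen in advance. Let $p$ be
a law on $\Z^d$ and let $Y_1,Y_2\sim q$ be independent. Draw $(Y_3,Y_4)$ from
$p\otimes p$ conditioned on $Y_3+Y_4=Y_1+Y_2$, and set
\begin{equation}\label{eq:score}
 R=\frac{f(Y_3)f(Y_4)}{f(Y_1)f(Y_2)},\qquad \cS(q)=\E[(1-R)_+].
\end{equation}
The score $1-R$ is unchanged by exponential tilting of $p$. Let $\cM$ be the
closure of the family of these tilts. We prove that
\begin{equation}\label{eq:main}
 \tfrac14\,\cS(q)\le \dTV(q,\cM)\le \kappa\,\cS(q)
 \qquad\text{for every }q\ll p.
\end{equation}
For products of Poisson laws, $\kappa$ is an absolute constant. For a
log-concave target on $\Z$, \eqref{eq:main} holds with some finite $\kappa$ if
and only if $p(k)^2/(p(k-1)p(k+1))$ is bounded on the interior of the support.
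In that case $\kappa$ depends only on the bound, and the same is true for
products of any number of such targets.

The Poisson case has a formulation without densities. Split a point process
$\xi$ into $\xi'$ and $\xi''$ by tossing a fair coin for each point. It is
classical that $\xi'$ and $\xi''$ are independent exactly when $\xi$ is Poisson
\cite{Mo52,Fi75}; see also \cite{AF01,Ne14}. We show that, on any standard
Borel space and up to absolute constants,
\begin{equation}\label{eq:split}
 \inf_\mu \dTV\big(\mathcal L(\xi),Po(\mu)\big)\asymp
 \dTV\big(\mathcal L(\xi',\xi''),\mathcal L(\xi')\otimes\mathcal L(\xi'')\big).
\end{equation}
This is a necessary and sufficient condition for Poisson approximation of
arbitrarily dependent events, and it gives the exact order of the error.

Stability theorems for characterizations of the one-dimensional Poisson law go
back to \cite{LB74,PS84}. The closest dimension-free results come from quantum
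property testing: the product test of Harrow and Montanaro \cite{HM13}, and
the recent analyses of symmetry tests in \cite{BCWW26,IOPTZ26,YPH26}. These
are Hilbert space results. Applied to $\sqrt f$, their methods give Hellinger
bounds, and hence \eqref{eq:main} with $\sqrt{\cS(q)}$ on the right. Our main
contribution is to remove this square root. To our knowledge, the linear bounds
\eqref{eq:main} and \eqref{eq:split} and the classification of log-concave
targets are new. We make no attempt to optimize the absolute constants, which
are large.

\subsection{Sketch of the approach}

The passage from $(Y_1,Y_2)$ to $(Y_3,Y_4)$ is one step of a binary collision
process in the sense of Kac. Suppose that this process has a sufficiently
large spectral gap for some fixed number of particles. The gradient flow
argument of \cite{BCWW26,IOPTZ26,YPH26} then produces $\nu\in\cM$ at Hellinger
distance $O(\sqrt\varepsilon)$ from $q$, where $\varepsilon=\cS(q)$.

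Write $dq/d\nu\approx1+g$. For two colliding samples from $\nu$, the quantity
\[
 Dg=g(X_1)+g(X_2)-g(X_3)-g(X_4)
\]
has $L^1$ norm $O(\varepsilon)$. We need to conclude that $g$ is within
$O(\varepsilon)$ of $\ker D$ in $L^1$. Orthogonal projection does not give
this, since the projection onto $\ker D$ need not be bounded on $L^1$. We use
instead the independence of $X_1$ and $X_2$, which implies that truncating a
function almost preserves the relation $Dg=0$: the error is quadratic.
Truncating and projecting at the levels $1,\frac12,\frac14,\dots$ therefore
gives errors whose sum is $O(\varepsilon)$. This yields $\ell\in\ker D$ close
to $g$ in $L^1$. A second use of the Hellinger bound turns $(1+\ell)\nu$ into
an element of $\cM$, again at quadratic cost.

\subsection{Outline of the paper}

Section~\ref{sec:two} defines the score in a general setting and states the
Hellinger bound. Section~\ref{sec:pinsker} proves the two-sided inequality in
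total variation and applies it to Poisson processes, log-concave targets,
product measures and Maxwellians. The Appendix contains the proof of the
Hellinger bound, the examples, and the spectral estimate for log-concave
targets.

\section{A two-sample density approach}\label{sec:two}

Let $p$ be a $\sigma$-finite measure on a standard Borel space $\cX$. An
\emph{exchange kernel} is a Markov kernel $K$ on $\cX^2$ such that the measure
\[
 \Pi(dz,dz')=p^{\otimes2}(dz)K(z,dz')
\]
is symmetric in $(z,z')$, and such that $K$ acts on $L^2(p^{\otimes2})$ as an
orthogonal projection commuting with $(x,y)\mapsto(y,x)$. The main example is
the \emph{sum kernel}. Here $p$ is a probability mass function whose support
$\cX$ is a countable subset of an abelian group, and $K$ resamples a pair from
$p^{\otimes2}$ given its sum.

\begin{definition}\label{def:score}
Let $q=fp$ be a probability measure. Let $Z=(Y_1,Y_2)\sim q^{\otimes2}$, draw
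$Z'=(Y_3,Y_4)$ from $K(Z,\cdot)$, and define $R$ by \eqref{eq:score}. We set
\[
 \cS(q)=\E[(1-R)_+],\qquad \cJ(q)=\E[(1-\sqrt R)_+^2].
\]
The \emph{target family} $\cM$ consists of the laws $\nu\ll p$ with
$\cS(\nu)=0$.
\end{definition}

We assume throughout that $\cM\ne\emptyset$, which is automatic when $p$ is a
probability measure. We use the Hellinger distance in the form
\[
 \dH(q,\nu)^2=1-\Big(\int\sqrt{dq\,d\nu}\Big)^2,
\]
so that $\dTV\le\dH$. Distances to $\cM$ are infima over $\nu\in\cM$. Norms
without a subscript are those of $L^2(p)$ and its tensor powers. The letters
$c,C$ denote positive absolute constants that may change from line to line.
For real $\psi\in L^2(p)$ put
\begin{equation}\label{eq:energy}
 \cE(\psi)=\|(I-K)\psi^{\otimes2}\|^2
 =\frac12\int\big(\psi^{\otimes2}(z)-\psi^{\otimes2}(z')\big)^2\,d\Pi .
\end{equation}
The second expression shows that $\cE(|\psi|)\le\cE(\psi)$.

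\begin{lemma}\label{lem:basic}
We have $\cS(q)=\dTV(\mathcal L(Z,Z'),\mathcal L(Z',Z))$ and
$\cJ(q)=\cE(\sqrt f)$. Moreover,
\[
 \cJ(q)\le\cS(q)\le4\,\dTV(q,\cM),\qquad \cJ(q)\le2\,\dH(q,\cM)^2 .
\]
\end{lemma}

\begin{proof}
The laws of $(Z,Z')$ and $(Z',Z)$ have $\Pi$-densities $f^{\otimes2}(z)$ and
$f^{\otimes2}(z')$. Both identities follow from the symmetry of $\Pi$. The
bound $\cJ\le\cS$ holds because $(1-\sqrt r)^2\le1-r$ on $[0,1]$. Now let
$\nu=\varphi^2p\in\cM$ with $\varphi\ge0$. Replacing $q$ by $\nu$ makes
$(Z,Z')$ exchangeable and changes its law by at most $2\dTV(q,\nu)$. Hence
$\cS(q)\le4\dTV(q,\nu)$. Finally, $K$ fixes the unit vector
$\varphi^{\otimes2}$, so
$\cJ(q)\le1-\langle\sqrt f,\varphi\rangle^4\le2\dH(q,\nu)^2$.
\end{proof}

In particular, a probability measure $\varphi^2p$ with $\varphi\ge0$ lies in
$\cM$ exactly when $\cE(\varphi)=0$.

On $L^2(p^{\otimes N})$ let $K_{ij}$ denote $K$ acting on the coordinates $i$
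and $j$, and put $L_N=\sum_{i<j}(I-K_{ij})$. We use the following spectral gap
condition.

\medskip
\noindent\emph{Assumption A:} There are $N\ge3$ and $\gamma>1$ such that
$L_N^2\ge\gamma L_N$ on symmetric functions.
\medskip

The threshold $\gamma>1$ is the one in Caputo's criterion \cite{Ca08} for a
uniform spectral gap of the collision process.

\begin{theorem}[Hellinger bound]\label{thm:hell}
Under Assumption~A,
\begin{equation}\label{eq:H}
 \dH(q,\cM)^2\le\Lambda\,\cJ(q)\qquad\text{for every law }q\ll p,
\end{equation}
with $\Lambda=(N+1)(N-2)/(2(\gamma-1))$.
\end{theorem}

This is the soundness argument of \cite{BCWW26,IOPTZ26,YPH26} transcribed to
our setting. We include the short proof in Appendix~\ref{app:hell}.

For sum kernels, Assumption~A can be checked through the correlation operator
of Carlen, Carvalho and Loss \cite{CCL03}. Let $X_1,X_2,X_3\sim p$ be
independent, and condition them on $X_1+X_2+X_3=s$. Let $\rho(p)$ be the least
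$\rho\ge0$ such that
\[
 \mathrm{Cov}(g(X_1),g(X_2))\le\rho\,\mathrm{Var}(g(X_1))
\]
for every possible $s$ and every bounded $g$.

\begin{lemma}\label{lem:rho}
Let $p=p_1\otimes\dots\otimes p_d$ with $\rho(p_i)\le\rho$ for all $i$, where
$\frac14\le\rho<\frac12$. Then the sum kernel of $p$ satisfies \eqref{eq:H}
with $\Lambda=2/(1-2\rho)$.
\end{lemma}

\begin{proof}
Fix $s$. The operator $\Gamma g(x)=\E[g(X_2)\mid X_1=x]$ is the tensor product
of the corresponding self-adjoint operators for the $p_i$. On centred
functions each factor has spectrum in $[-\frac12,\rho]$, where the lower bound
comes from $\mathrm{Var}(\sum_jg(X_j))\ge0$. A nonempty product of numbers in
this interval is at most $\rho$. Hence $\rho(p)\le\rho$.

Given the sum, $K_{23}$ is conditional expectation given $X_1$. If $F$ is
symmetric and centred, then $(3I-L_3)F=\sum_jg(X_j)$ with
$g(X_1)=K_{23}F$. Therefore
\[
 3\,\E[g(X_1)^2]=\E\Big[F\sum_jg(X_j)\Big]
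 \le\big(\E[F^2]\cdot3(1+2\rho)\,\E[g(X_1)^2]\big)^{1/2}.
\]
It follows that $\E[F\,L_3F]\ge(2-2\rho)\E[F^2]$. Since $L_3$ annihilates
functions of the sum, Assumption~A holds with $N=3$ and $\gamma=2-2\rho$.
\end{proof}

Appendix~\ref{app:examples} identifies $\cM$ and computes $\rho$ for several
classical targets.

\section{Two-sided Pinsker inequalities}\label{sec:pinsker}

Inequality \eqref{eq:H} already gives a local Pinsker inequality of the usual
shape, namely $\dTV(q,\cM)\le\sqrt{\Lambda\cJ(q)}$. We now show that it always
implies a bound of the exact order.

\subsection{Inequalities for a general exchange kernel}

\begin{theorem}\label{thm:main}
Let $K$ be an exchange kernel that satisfies \eqref{eq:H} with some
$\Lambda\ge1$. Then, for every law $q\ll p$,
\[
 \tfrac14\,\cS(q)\le\dTV(q,\cM)\le C\Lambda^3\,\cS(q),
\]
where $C$ is an absolute constant.
\end{theorem}

We use \eqref{eq:H} in the following homogeneous form. For every nonzero
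$\psi\ge0$ in $L^2(p)$ there is $\chi\ge0$ with
\begin{equation}\label{eq:hom}
 \cE(\chi)=0,\qquad\|\chi\|\le\|\psi\|,\qquad
 \|\psi-\chi\|^2\le2\Lambda\,\cE(\psi)/\|\psi\|^2 .
\end{equation}
Indeed, by scaling we may suppose $\|\psi\|=1$. If $\cE(\psi)=0$, take
$\chi=\psi$. Otherwise take $\chi=\langle\psi,\varphi\rangle\varphi$, where
$\varphi^2p\in\cM$ nearly attains the infimum in \eqref{eq:H}.

Fix $\nu=\varphi^2p\in\cM$ with $\varphi\ge0$. Let $(X_1,X_2,X_3,X_4)$ have
the law $\varphi^{\otimes2}(z)^2\,\Pi(dz,dz')$. This law is symmetric in
$(z,z')$, so both $(X_1,X_2)$ and $(X_3,X_4)$ have law $\nu^{\otimes2}$. Norms
with subscript $1$ or $2$ refer to this probability space or to $\nu$. Define
\begin{align*}
 Dg&=g(X_1)+g(X_2)-g(X_3)-g(X_4),\\
 B(g)&=g(X_1)g(X_2)-g(X_3)g(X_4).
\end{align*}
Then
\begin{equation}\label{eq:B}
 B(1+g)=Dg+B(g),\qquad \|B(g)\|_r\le2\|g\|_r^2\quad(r=1,2),\qquad
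 \cE(\varphi g)=\tfrac12\|B(g)\|_2^2 .
\end{equation}
Let $\cI$ be the kernel of $D$ in $L^2(\nu)$, and let $P$ be the orthogonal
projection onto $\cI$.

\begin{lemma}\label{lem:L2}
For every $g\in L^2(\nu)$ we have $\|g-Pg\|_2^2\le\Lambda\|Dg\|_2^2$.
\end{lemma}

\begin{proof}
By density we may suppose that $g$ is bounded. For small $\tau>0$ apply
\eqref{eq:hom} to $\psi=\varphi(1+\tau g)$. On $\{\varphi>0\}$ write the
resulting function as $\chi=\varphi(1+\tau g_\tau)$. By \eqref{eq:B},
\[
 \|g-g_\tau\|_2^2\le\Lambda\|Dg\|_2^2+O(\tau).
\]
Since $\cE(\chi)=0$, we have $B(1+\tau g_\tau)=0$ almost surely. Thus
$Dg_\tau=-\tau B(g_\tau)$, which tends to $0$ in $L^2$. Any weak limit point
$\ell$ of $g_\tau$ therefore belongs to $\cI$ and satisfies
$\|g-\ell\|_2^2\le\Lambda\|Dg\|_2^2$.
\end{proof}

The next lemma, which passes from $L^2$ to $L^1$, is the central step.

\begin{lemma}\label{lem:L1}
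Let $g\in L^2(\nu)$ and $m=\frac12\|g\|_2^2+16\Lambda\|Dg\|_1$. There is
$\ell\in\cI$ such that
\[
 \|g-\ell\|_1\le514\,\Lambda m,\qquad \|\ell\|_2^2\le49\,m .
\]
\end{lemma}

\begin{proof}
We may suppose $m>0$. For $t>0$ let $T_t(a)=\max(-t,\min(a,t))$, and introduce
Huber's loss \cite{Hu64}
\[
 \Phi_t(h)=\|h-T_th\|_1+\frac{\|T_th\|_2^2}{2t}
 =\min_{h=v+w}\Big(\|v\|_1+\frac{\|w\|_2^2}{2t}\Big).
\]
The last equality follows by pointwise minimization. We also have
$\|h\|_1-t/2\le\Phi_t(h)\le\|h\|_2^2/(2t)$.

\emph{Truncation.} For real $a,b$,
\begin{equation}\label{eq:clip}
 |T_t(a)+T_t(b)-T_t(a+b)|\le\frac2t\,|T_t(a)|\,|T_t(b)| .
\end{equation}
To check this, take $t=1$ and $|a|\ge|b|$. The left side vanishes if
$|a|\le\frac12$. In every case $T_1(a+b)-T_1(a)$ lies between $0$ and
$2T_1(b)$, so the left side is at most $|T_1(b)|$. This suffices when
$|a|>\frac12$.

Let $u=T_th$. Applying \eqref{eq:clip} to both pairs gives
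\[
 |Du|\le\min(|Dh|,2t)+\frac2t\big(|u(X_1)u(X_2)|+|u(X_3)u(X_4)|\big).
\]
By independence within each pair, each product has $L^2$ norm
$\|u\|_2^2\le2t\Phi_t(h)$. Lemma~\ref{lem:L2} now yields
\begin{equation}\label{eq:step}
 \|u-Pu\|_2^2\le2\Lambda\,\E[\min(|Dh|,2t)^2]+128\Lambda\,\Phi_t(h)^2 .
\end{equation}

\emph{Iteration.} Put $t_j=2^{-j}$ and $g_0=g$, and define
\[
 u_j=T_{t_j}g_j,\qquad g_{j+1}=g_j-Pu_j,\qquad m_j=\Phi_{t_j}(g_j).
\]
Then $Dg_j=Dg$ for all $j$. Insert the decomposition
$g_{j+1}=(g_j-u_j)+(u_j-Pu_j)$ in the minimum that defines $\Phi_{t_{j+1}}$.
By \eqref{eq:step},
\[
 m_{j+1}\le\|g_j-u_j\|_1+\frac{\|u_j-Pu_j\|_2^2}{t_j}
 \le m_j+\frac{2\Lambda}{t_j}\E[\min(|Dg|,2t_j)^2]
 +\frac{128\Lambda}{t_j}m_j^2 .
\]
For $a\ge0$ we have $\sum_j\min(a,2t_j)^2/t_j\le8a$, because the indices with
$2t_j\le a$ and those with $2t_j>a$ each contribute at most $4a$. Since
$m_0\le\frac12\|g\|_2^2$, we obtain
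\begin{equation}\label{eq:rec}
 m_j\le m+128\Lambda\sum_{i<j}2^im_i^2 .
\end{equation}

\emph{Stopping.} Let $n\ge0$ be the first index with $t_n<1024\Lambda m$. We
claim that $m_j\le2m$ for $j\le n$. This is clear for $j=0$. For $1\le j\le n$
we have $t_j\ge512\Lambda m$, so \eqref{eq:rec} and induction give
\[
 m_j\le m+512\Lambda m^2/t_j\le2m .
\]
Set $\ell=\sum_{j<n}Pu_j\in\cI$. Then
\[
 \|g-\ell\|_1=\|g_n\|_1\le m_n+\frac{t_n}2\le514\Lambda m,\qquad
 \|\ell\|_2\le\sum_{j<n}\sqrt{2t_jm_j}\le7\sqrt m .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is part of Lemma~\ref{lem:basic}. For the upper bound let
$q=fp$ and $\varepsilon=\cS(q)$. We may suppose $\varepsilon>0$. Put
$\delta=3\Lambda\varepsilon$. By \eqref{eq:H} and $\cJ\le\cS$, there is
$\nu=\varphi^2p\in\cM$ with $\|\sqrt f-\varphi\|^2\le\delta$. We use the
notation above for this $\nu$.

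Let $w=f/\varphi^2$ on $\{\varphi>0\}$. Then
\[
 q(\varphi=0)+\|\sqrt w-1\|_2^2\le\delta,\qquad \|w-1\|_1\le2\sqrt\delta,
\]
and
\[
 \|B(w)\|_1\le\int|f^{\otimes2}(z)-f^{\otimes2}(z')|\,d\Pi=2\varepsilon .
\]
Since $B(w)=Dw+B(w-1)$, it follows that $\|Dw\|_1\le2\varepsilon+8\delta$.

Put $g=\min(w-1,1)$. The pointwise inequalities $g^2\le6(\sqrt w-1)^2$ and
$(w-2)_+\le2(\sqrt w-1)^2$ give
\[
 \|g\|_2^2\le6\delta,\qquad\|w-1-g\|_1\le2\delta,\qquad
 \|Dg\|_1\le2\varepsilon+16\delta\le17\delta .
\]
Lemma~\ref{lem:L1} thus provides $\ell\in\cI$ with
\[
 \|w-1-\ell\|_1\le C\Lambda^2\delta,\qquad\|\ell\|_2^2\le C\Lambda\delta .
\]

It remains to replace $(1+\ell)\nu$ by an element of $\cM$. Let
$\psi=\varphi\,|1+\ell/2|$. Then
\[
 \int|f-\psi^2|\,dp\le q(\varphi=0)+\|w-1-\ell\|_1+\tfrac14\|\ell\|_2^2
 \le C\Lambda^2\delta .
\]
The theorem is trivial unless $\Lambda^2\delta$ is smaller than any fixed
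absolute constant. We may therefore suppose
$\frac12\le\|\psi\|^2\le\frac32$. Because $D\ell=0$, \eqref{eq:B} gives
\[
 \cE(\psi)\le\tfrac12\|B(1+\ell/2)\|_2^2=\tfrac1{32}\|B(\ell)\|_2^2
 \le\tfrac18\|\ell\|_2^4\le C\Lambda^2\delta^2 .
\]
By \eqref{eq:hom} there is $\chi\ge0$ with $\cE(\chi)=0$ and
\[
 \int|\psi^2-\chi^2|\,dp\le2\|\psi\|\,\|\psi-\chi\|\le C\Lambda^{3/2}\delta .
\]
Hence $\int|f-\chi^2|\,dp\le C\Lambda^2\delta$, and we may suppose that this
is less than $1$. Then $\chi\ne0$, and normalizing $\chi^2$ at most doubles
the error. The normalized law belongs to $\cM$, so
$\dTV(q,\cM)\le C\Lambda^3\varepsilon$.
\end{proof}

The variable $(1-R)_+$ takes values in $[0,1]$ and is computed from two
samples, one reshuffle and four values of an unnormalized density. By
Theorem~\ref{thm:main} and Chernoff's bound, $O_\Lambda(1/\varepsilon)$
independent copies of it distinguish $\dTV(q,\cM)\ge\varepsilon$ from
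$\dTV(q,\cM)\le c\Lambda^{-3}\varepsilon$ with any fixed error probability.
The size of $\cX$ plays no role. For this model of access to a distribution,
see \cite{CR14}.

\subsection{Inequalities for Poisson processes}

Let $\xi$ be a point process on a standard Borel space $S$, with multiple
points allowed. We assume only that $S$ is the disjoint union of Borel sets
$S_k$, $k\in\N$, on each of which $\xi$ is almost surely finite. Assign each
point to $\xi'$ or $\xi''$ by an independent fair coin, and put
\[
 \beta(\xi)=\dTV\big(\mathcal L(\xi',\xi''),
 \mathcal L(\xi')\otimes\mathcal L(\xi'')\big).
\]
Write $Po(\mu)$ for the law of the Poisson process with intensity measure
$\mu$.

\begin{theorem}\label{thm:poisson}
There is an absolute constant $C_0$ such that, for every such $\xi$,
\[
 \tfrac13\,\beta(\xi)\le\inf_\mu\dTV(\mathcal L(\xi),Po(\mu))
 \le C_0\,\beta(\xi),
\]
where $\mu$ ranges over the measures that are finite on every $S_k$.
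\end{theorem}

\begin{proof}
Suppose that $\xi$ is within $\delta$ of a Poisson process. Then the joint law
of $(\xi',\xi'')$ and its two marginals are each within $\delta$ of their
Poisson counterparts. Hence $\beta(\xi)\le3\delta$.

For the upper bound, first let $S$ have $d<\infty$ points, so that $\xi$ has a
law $q$ on $\N^d$. Take $p=Po(1)^{\otimes d}$. By
Appendix~\ref{app:examples}, \eqref{eq:H} holds with $\Lambda=4$, and $\cM$
consists of the products of Poisson laws with means in $[0,\infty)$. The sum
kernel redistributes the points of two configurations by fair coins. Thus, for
independent copies $\xi_1,\xi_2$ of $\xi$, we may take
\[
 Z=(\xi_1'+\xi_1'',\ \xi_2'+\xi_2''),\qquad
 Z'=(\xi_1'+\xi_2',\ \xi_1''+\xi_2'').
\]
The joint law of the four pieces is within $2\beta(\xi)$ of
$\mathcal L(\xi')^{\otimes4}$. Under the latter law $(Z,Z')$ is exchangeable,
as one sees by interchanging $\xi_1''$ and $\xi_2'$. Lemma~\ref{lem:basic}
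gives $\cS(q)\le4\beta(\xi)$. Theorem~\ref{thm:main} then proves the claim
with a constant $C_0$ that does not depend on $d$.

In general, suppose $C_0\beta(\xi)<1$, since otherwise there is nothing to
prove. Identify $S_k$ with a Borel subset of
$\widehat S_k=\{k\}\times\{0,1\}^\N$. Call \emph{cells of level $n$} the
cylinders of length $n$ in the spaces $\widehat S_k$ with $k\le n$. Let
$\xi^{(n)}$ be the vector of counts of $\xi$ in these cells. Then
$\beta(\xi^{(n)})\le\beta(\xi)$, so there are intensities $\mu_n$ on the cells
of level $n$ with
\[
 \dTV(\mathcal L(\xi^{(n)}),Po(\mu_n))\le C_0\beta(\xi)+1/n .
\]
For each $k$ the sequence $\mu_n(\widehat S_k)$ is bounded. Indeed, a Poisson
variable whose mean tends to infinity is at distance tending to $1$ from the
finite variable $\xi(S_k)$. Along a subsequence, $\mu_n(A)$ therefore converges
for every cell $A$. The limits are consistent and define a measure $\mu$ that
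is finite on each $\widehat S_k$.

At each fixed level, the counts of $\xi$ and of $Po(\mu)$ are within
$C_0\beta(\xi)$ in total variation. The $\sigma$-fields generated by these
counts increase and generate the full $\sigma$-field, so the same bound holds
for the processes. Restricting both processes to $S$ does not increase their
distance.
\end{proof}

The infimum cannot be replaced by the choice $\mu=\E\xi$. The law
$(1-\varepsilon)\delta_0+\varepsilon Po(\lambda)$ is within $\varepsilon$ of
$Po(0)$, while its distance to $Po(\varepsilon\lambda)$ tends to $1$ as
$\lambda\to\infty$.

\subsection{Inequalities for log-concave targets}

Let $p$ be a log-concave probability mass function supported on an interval of
integers. For an interior point $k$ of this interval set
\[
 M_k=\frac{p(k)^2}{p(k-1)p(k+1)}\ge1,
\]
and let $M(p)=\sup_kM_k$. If there is no interior point, put $M(p)=1$.

\begin{theorem}\label{thm:lc}
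\emph{(i)} Let $p=p_1\otimes\dots\otimes p_d$, where each $p_i$ is log-concave
with $M(p_i)\le M<\infty$. Then \eqref{eq:main} and \eqref{eq:H} hold with
constants $\kappa$ and $\Lambda$ that depend only on $M$.

\emph{(ii)} If $p$ is log-concave on $\Z$ and $M(p)=\infty$, then
\eqref{eq:main} fails for every finite $\kappa$.
\end{theorem}

Part (i) rests on the following estimate, proved in Appendix~\ref{app:lc}.

\begin{lemma}\label{lem:lc}
For every $M<\infty$ there is $c_M>0$ such that $\rho(p)\le\frac12-c_M$ for
every log-concave $p$ with $M(p)\le M$.
\end{lemma}

The bound $\rho(p)\le\frac12$ is a known consequence of Efron's monotonicity
theorem \cite{Ef65}; see, for instance, the coupling in
\cite[Appendix E.2]{Lu26}. It is exactly borderline for Lemma~\ref{lem:rho},
so the uniform strict inequality is essential.

\begin{proof}[Proof of Theorem~\ref{thm:lc}]
Part (i) follows from Lemmas~\ref{lem:lc} and~\ref{lem:rho} and
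Theorem~\ref{thm:main}.

For (ii), choose $k$ with $M_k\ge64$ and put $\delta=2M_k^{-1/2}$. Let $q$
give masses $\delta,1-2\delta,\delta$ to $k-1,k,k+1$. Every $\nu\in\cM$
satisfies $\nu(k-1)\nu(k+1)=\nu(k)^2/M_k\le\delta^2/4$. Hence
$\dTV(q,\cM)\ge\delta/2$.

On the other hand, $\cS(q)$ is at most the probability that the reshuffle
changes the unordered pair $\{Y_1,Y_2\}$. With probability $1-4\delta^2$ one
of the two samples equals $k$. The pair is then the most balanced one with its
sum. By log-concavity, each step away from it multiplies the weight $p(x)p(y)$
by at most $1/M_k$. So the pair changes with probability at most
$2/(M_k-1)\le\delta^2$. Therefore $\cS(q)\le5\delta^2$, and \eqref{eq:main}
forces $\kappa\ge\sqrt{M_k}/20$.
\end{proof}

Direct computation gives $M(p)\le4$ for all binomial laws and for the
P\'olya--Eggenberger laws with parameters $\alpha,\beta\ge1$. It gives
$M(p)\le16$ for all hypergeometric laws. For the limiting corank distribution
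of random square matrices over $\mathbb F_\theta$, also treated in
\cite{LS13}, we have $p(k-1)/p(k)=(\theta^k-1)^2/\theta$ and hence
$M(p)=(\theta+1)^2$.

\subsection{Other inequalities}

Two further exchange kernels give results outside Poisson approximation. The
first concerns independence. For a law $q$ on a product of $d$ countable sets
and $A\subseteq\{1,\dots,d\}$, let $q_A$ be the marginal on the coordinates in
$A$.

\begin{theorem}\label{thm:prod}
Let $\cM$ be the family of product laws, and let
$\beta=2^{-d}\sum_A\dTV(q,q_A\otimes q_{A^c})$. Then
\[
 \tfrac13\,\beta\le\dTV(q,\cM)\le C\beta
\]
with an absolute constant $C$.
\end{theorem}

\begin{proof}
The lower bound follows as in Theorem~\ref{thm:poisson}. Let $K$ swap the
coordinates of two samples in a uniformly random set $A$. By
Appendix~\ref{app:examples}, its target family is $\cM$ and \eqref{eq:H} holds
with $\Lambda=4$. For fixed $A$ the swap is an involution that preserves
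$(q_A\otimes q_{A^c})^{\otimes2}$. This law is within
$2\dTV(q,q_A\otimes q_{A^c})$ of $q^{\otimes2}$. Averaging over $A$ gives
$\cS(q)\le4\beta$, and Theorem~\ref{thm:main} applies.
\end{proof}

The product test \cite{HM13} gives this bound with $\sqrt\beta$ in place of
$\beta$. A related four-point test for direct sums, in Hamming distance, is
analysed in \cite{DG19}.

The second example is Boltzmann's collision rule. For $v,v_*\in\R^3$ and
$\omega$ on the unit sphere, put
\[
 v'=\frac{v+v_*}2+\frac{|v-v_*|}2\,\omega,\qquad v_*'=v+v_*-v',
\]
and let $d\omega$ be the uniform probability measure. A \emph{Maxwellian} is a
Gaussian density whose covariance is a multiple of the identity.

\begin{theorem}\label{thm:boltz}
For every probability density $f$ on $\R^3$, up to absolute constants,
\[
 \inf_{h\ \mathrm{Maxwellian}}\int|f-h|\,dv\asymp
 \iiint|f(v')f(v_*')-f(v)f(v_*)|\,d\omega\,dv\,dv_* .
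\]
\end{theorem}

\begin{proof}
Let $p$ be Lebesgue measure, and let $K$ average over $\omega$. This is an
exchange kernel, and the right side equals $2\cS(fp)$. Carlen, Geronimo and
Loss \cite[Theorem 1.1]{CGL08} proved that, for $N\ge3$, the operator $L_N$ has
spectral gap $N/3$ on each nondegenerate manifold of fixed total momentum and
energy. (See \cite[Section 2.3]{Ca08} for the normalization.) So Assumption~A
holds with $N=4$, and Theorems~\ref{thm:hell} and~\ref{thm:main} apply.

It remains to identify $\cM$. It contains the Maxwellians. Conversely, if
$hp\in\cM$, then $h(v)h(v_*)$ is almost everywhere a function of $v+v_*$ and
$|v-v_*|$. It is therefore invariant under exchanging the components of $v$
and $v_*$ in any fixed direction. Under $h$, the component in each direction
is thus independent of the orthogonal component. The Kac--Bernstein theorem
states that two independent variables with independent sum and difference are
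Gaussian with equal variances. Applied to pairs of coordinates, it shows that
$h$ is a Maxwellian.
\end{proof}

\appendix

\section{Details from Section~\ref{sec:two}}

\subsection{Proof of Theorem~\ref{thm:hell}}\label{app:hell}

For a unit vector $\psi\in L^2(p)$ put
\[
 W=(I-K)\psi^{\otimes2},\qquad G(x)=\int W(x,y)\psi(y)\,p(dy),\qquad
 e=\cE(\psi).
\]
The function $W$ is symmetric. The gradient of $\cE$ at $\psi$ is $4G$, and
$\langle G,\psi\rangle=e$. The inner product of $(I-K_{ij})\psi^{\otimes N}$
and $(I-K_{kl})\psi^{\otimes N}$ equals $e$, $\|G\|^2$ or $e^2$ when the two
pairs share two, one or no indices respectively. Assumption~A applied to
$\psi^{\otimes N}$ therefore reads
\[
 e+2(N-2)\|G\|^2+\binom{N-2}2e^2\ge\gamma e .
\]
With $a=(\gamma-1)/(2(N-2))$ and $b=(N+1)/4$, this becomes
\begin{equation}\label{eq:PL}
 \|G-e\psi\|^2=\|G\|^2-e^2\ge e(a-be).
\end{equation}

Note that $\Lambda=b/a$. Let $e_0=\cJ(q)$. The theorem is trivial if $e_0=0$
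or $e_0\ge a/b$. Otherwise solve $\dot\psi=-(G-e\psi)$ from $\psi(0)=\sqrt f$.
The vector field is Lipschitz on bounded sets and tangent to the unit sphere,
so the solution exists for all positive times and stays on the sphere. Along
it, $\dot e=-4\|\dot\psi\|^2$. By \eqref{eq:PL}, $e$ decreases to $0$ and
\[
 \int_0^\infty\|\dot\psi\|\,dt\le\int_0^{e_0}\frac{de}{4\sqrt{e(a-be)}}
 =\frac1{2\sqrt b}\arcsin\sqrt{\frac{be_0}a}\le\sqrt{\frac{e_0}a}.
\]
Thus $\psi$ converges to a unit vector $\varphi$ with $\cE(\varphi)=0$. Then
$\cE(|\varphi|)=0$, so $\nu=\varphi^2p\in\cM$. Since $b\ge1$,
\[
 \dH(q,\nu)^2\le\big\|\sqrt f-|\varphi|\big\|^2\le e_0/a\le\Lambda e_0 .
\]

\subsection{Examples of exchange kernels}\label{app:examples}

For a sum kernel, $fp\in\cM$ exactly when $f(x)f(y)$ depends only on $x+y$.
Suppose first that $p$ is supported on an interval of $\Z$. Then
$f(k)^2=f(k-1)f(k+1)$ at every interior point $k$. If $f$ is positive at one
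interior point, it is positive everywhere and geometric. If $f$ vanishes on a
nonempty interior, the identity $f(a)f(b)=f(a+1)f(b-1)$ prevents it from being
positive at both endpoints $a,b$. So $\cM$ consists of the exponential tilts
of $p$ and the point masses at finite endpoints.

If $p$ is a product, swapping one coordinate of the two samples preserves their
sum. Every element of $\cM$ is therefore a product, and $\cM$ consists of the
products of elements of the coordinate families.

For the following targets, the operator $\Gamma$ of Lemma~\ref{lem:rho} is
triangular on polynomials, so its eigenvalues can be read from leading
coefficients.

For $p=Po(\lambda)$, the law of $X_2$ given $X_1=x$ is binomial with
parameters $s-x$ and $\frac12$. The eigenvalues are among the numbers
$(-\frac12)^k$, $k\ge0$. Hence $\rho(p)\le\frac14$, and $\Lambda=4$ for all
products of Poisson laws.

For a binomial target with $n$ trials the conditional law is hypergeometric,
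and the eigenvalues are among $(-1)^k\prod_{j<k}\frac{n-j}{2n-j}$,
$0\le k\le n$. Again $\Lambda=4$.

For a negative binomial target with shape $\alpha>0$ the conditional law is
beta-binomial, and the eigenvalues are among
$(-1)^k\prod_{j<k}\frac{\alpha+j}{2\alpha+j}$. Hence
$\rho(p)\le(\alpha+1)/(4\alpha+2)$ and $\Lambda=4+2/\alpha$. This includes the
case $\alpha<1$, which is not log-concave.

Finally, identify the letters of a countable alphabet with the generators of a
free abelian group, and take any law with full support. A sum of letters
determines them up to order. The sum kernel thus swaps two letters with
probability $\frac12$, and every law belongs to $\cM$. Given the sum of three
letters, $\sum_jg(X_j)$ is constant, so $\rho=0$. For a product of $d$
alphabets we obtain the kernel of Theorem~\ref{thm:prod}. Its target family
consists of all product laws, and Lemma~\ref{lem:rho} gives $\Lambda=4$.

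\section{Details from Section~\ref{sec:pinsker}}

\subsection{Proof of Lemma~\ref{lem:lc}}\label{app:lc}

We show that the discrete derivative intertwines $-2\Gamma$ with a Markov
kernel $Q$. We then bound the eigenvalues of $Q$ away from $-1$ by Harris's
theorem.

Restricting $p$ to a finite interval does not increase $M(p)$, and the
conditional laws converge in total variation as the interval grows. We may
therefore suppose that $p$ has finite support $[a,b]$. After a translation,
$s\in\{0,1,2\}$. We may also suppose $3a<s<3b$, since otherwise $X_1$ is
constant. Let $\mathcal Y$ be the set of $x$ such that both $x$ and $x+1$ are
possible values of $X_1$. Then $0\in\mathcal Y$. If $s=0$, then $0$ is an
interior point of $[a,b]$.

\medskip
\emph{The kernel $Q$.} For $t\in[2a,2b]$ let $U_t$ have mass function
$\pi_t(y)\propto p(y)p(t-y)$ and distribution function $F_t$. This law is
log-concave and symmetric about $t/2$. Log-concavity of $p$ gives
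\begin{equation}\label{eq:lr}
 \pi_t(i)\pi_{t+1}(j)\ge\pi_t(j)\pi_{t+1}(i)\qquad(i<j).
\end{equation}
So $U_t$ is stochastically smaller than $U_{t+1}$. By symmetry, $U_{t+1}$ is
stochastically smaller than $U_t+1$. Couple all the $U_t$ through their
quantile functions. Then $U_{t+1}-U_t\in\{0,1\}$, with mean $\frac12$. Put
\[
 J_t(y)=F_t(y)-F_{t+1}(y)=\Prob(U_t=y,\ U_{t+1}=y+1).
\]
By symmetry $J_t(t-y)=F_{t+1}(y)-F_t(y-1)$, and hence
\begin{equation}\label{eq:sym}
 J_t(y)+J_t(t-y)=\pi_t(y),\qquad J_t(y)+J_t(t-1-y)=\pi_{t+1}(y+1).
\end{equation}

For $x\in\mathcal Y$ we write $t=s-1-x$ from now on, so that $|t|\le|x|+1$.
The formula $Q(x,y)=2J_t(y)$ defines a Markov kernel on $\mathcal Y$. Since
$\Gamma g(x)=\E[g(U_{s-x})]$, the forward difference $\Delta$ satisfies
\[
 \Delta\Gamma g=-\tfrac12\,Q\Delta g .
\]
If $\Gamma$ has a nonconstant eigenfunction with eigenvalue $\theta>0$, then
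$-2\theta$ is an eigenvalue of $Q$. It suffices to show that every negative
eigenvalue of $Q$ has modulus at most $1-2c_M$.

\medskip
\emph{Scales.} Put $\sigma_t=1+\E|2U_t-t|$ and $\sigma=\sigma_0$. In the
coupling, $2U_t-t$ changes by $\pm1$ when $t$ increases by one. So
$|\sigma_{t+1}-\sigma_t|\le1$. With $h_t=\max_y\pi_t(y)$ we have
\begin{equation}\label{eq:height}
 c/\sigma_t\le h_t\le C/\sigma_t .
\end{equation}
The lower bound follows from Markov's inequality. For the upper bound, $\pi_t$
is at most $h_t/2$ at distance $n=\lceil2/h_t\rceil$ from a mode. By
log-concavity it is at most $2^{-j}h_t$ at distance $jn$, and summing gives
$\sigma_t\le C/h_t$.

\medskip
\emph{Drift.} Add to $2U_t-t$ an independent uniform variable on $[-1,1]$, and
call the absolute value of the result $W$. By the coupling,
$W\le|t|+2|U_0|+1$, so $\E(W-|t|)_+\le\sigma$. The density of $W$ is
nonincreasing, so its law is a mixture of uniform laws on intervals $[0,L]$.
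For $\tau\ge0$,
\[
 \frac L2\le\frac34\tau+3\,\frac{(L-\tau)_+^2}{2L}.
\]
This is obvious for $L\le3\tau/2$, and otherwise follows from
$(L-\tau)/L\ge\frac13$. Averaging over $L$ with $\tau=|t|$ gives
$\E W\le\frac34|t|+3\sigma$. By Jensen's inequality,
$\sigma_t\le\frac34|t|+4\sigma$.

The first identity in \eqref{eq:sym} shows that
$\sum_yQ(x,y)|2y-t|=\sigma_t-1$. Hence
\[
 \sum_yQ(x,y)|y|\le\frac{|t|+\sigma_t}2\le\frac78|x|+3\sigma .
\]
For $V(x)=|x|/\sigma$, iteration yields
\begin{equation}\label{eq:drift}
 Q^nV\le\tfrac12V+24\qquad(n\ge6).
\end{equation}

\medskip
\emph{A lower bound on $Q$.} Let $y_t=\lfloor t/2\rfloor$. By \eqref{eq:sym},
$Q(x,y_t)$ equals $h_t$ for even $t$ and $h_{t+1}$ for odd $t$. By
\eqref{eq:lr}, $F_{t+1}/F_t$ is nondecreasing and $(1-F_t)/(1-F_{t+1})$ is
nonincreasing where these ratios are defined. It follows that
\begin{equation}\label{eq:hazard}
 Q(x,y)\ge
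 \begin{cases}
  Q(x,y_t)\,F_t(y),&y\le y_t,\\
  Q(x,y_t)\,(1-F_{t+1}(y)),&y\ge y_t.
 \end{cases}
\end{equation}
By symmetry, both $F_t(y_t)$ and $1-F_{t+1}(y_t)$ are at least $\frac12$. By
\eqref{eq:height}, $F_t$ and $F_{t+1}$ change by at most $C/\sigma_t$ per
step. So there is an absolute $c_1\in(0,1)$ such that
\begin{equation}\label{eq:lower}
 Q(x,y)\ge c_1/\sigma_t\qquad\text{for all integers $y$ with }
 |y-y_t|\le c_1\sigma_t .
\end{equation}

\medskip
\emph{Minorization.} We claim that there are a probability measure $\mu$, a
constant $\alpha>0$ depending only on $M$, and an integer $n\ge6$ bounded by
an absolute constant, such that
\begin{equation}\label{eq:minor}
 Q^n(x,\cdot)\ge\alpha\mu\qquad\text{whenever }V(x)\le100 .
\end{equation}
Put $\eta=c_1/100$. We use $|y_t|\le|x|/2+1$ and $|\sigma_t-\sigma|\le|x|+1$.

Suppose first that $\eta\sigma\ge2$. By \eqref{eq:lower}, a step from $x$
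lands within $\eta\sigma_t$ of $y_t$ with probability at least $\eta c_1$. The
new position $y$ then satisfies $|y|\le\frac23|x|+2\eta\sigma$. A fixed number
of such steps, which we take to be at least five, leads from $|x|\le100\sigma$
to $|x|\le7\eta\sigma$. From there $\sigma/2\le\sigma_t\le2\sigma$ and
$|y_t|\le4\eta\sigma$. So \eqref{eq:lower} gives $Q(x,y)\ge c_1/(2\sigma)$ for
all $|y|\le\eta\sigma$. This proves \eqref{eq:minor} with $\mu$ uniform on
these integers.

Suppose next that $\eta\sigma<2$. Then the starting points are bounded by an
absolute constant. The map $x\mapsto\lfloor(s-1-x)/2\rfloor$ decreases $|x|$
when $|x|\ge3$. For each $s\in\{0,1,2\}$, its orbits starting from $|x|\le2$
stay in that range and reach $0$. By \eqref{eq:lower}, each step of these
orbits has probability at least $c$. So the chain reaches $0$ within a bounded
number of steps with probability at least $c$.

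It can also remain at $0$. If $s\in\{1,2\}$, then $y_t=0$ at $x=0$, and
$Q(0,0)\ge c$. If $s=0$, then \eqref{eq:hazard} gives
\[
 Q(0,0)\ge Q(0,-1)\,\pi_0(1)\ge h_0^2/M\ge c/M .
\]
This is the only place where $M$ is used. We obtain \eqref{eq:minor} with
$\mu=\delta_0$.

\medskip
\emph{Conclusion.} We apply Harris's theorem in the form of
\cite[Theorems 1.3 and 3.1]{HM11}. Suppose that a Markov kernel $Q'$ satisfies
$Q'V\le rV+A$ with $V\ge0$ and $r\in(0,1)$. Suppose also that
$Q'(x,\cdot)\ge\alpha\mu$ on $\{V\le R_0\}$ for some $R_0>2A/(1-r)$. Then $Q'$
contracts a seminorm that vanishes only on constants, by a factor
$\bar\alpha<1$ depending only on $r,A,R_0,\alpha$.

By \eqref{eq:drift} and \eqref{eq:minor}, this applies to $Q'=Q^n$ with
$r=\frac12$, $A=24$ and $R_0=100$. An eigenfunction of $Q$ with a negative
eigenvalue is nonconstant, so that eigenvalue has modulus at most
$\bar\alpha^{1/n}$. Since $n$ is bounded and $\bar\alpha$ depends only on $M$,
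the lemma follows.

\end{document}
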